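\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\CF}{{\cal F}}
\newcommand{\CN}{{\cal N}}
\newcommand{\hv}{h^{\vee}}
\newcommand{\av}{\alpha^{\vee}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\addtolength{\baselineskip}{2pt}
\thispagestyle{empty}

\begin{center}
{\scshape\large
minimum principle for\\
supersymmetric $\CN=2$ gauge theory\\
with arbitrary gauge group}

\vspace{1.5cm}
{\Large ABSTRACT}
\vspace{0.3cm}
\end{center}

The dual prepotential of the pure $\CN=2$ gauge theory with any simple gauge group of rank $r$ is shown to equal the minimal energy of a one-dimensional gas. The gas has $r$ components. Their total charges are the masses of the $r$ simple monopoles, and their interaction is given in closed form by the Cartan matrix. The formula is exact for all values of these masses, from the point where they vanish up to weak coupling. It yields a convergent strong-coupling expansion, with explicit threshold and cubic terms for all classical and exceptional groups, and it fixes the signs of the effective couplings. It also shows that the permutations of simple charges which preserve the theory are exactly the automorphisms of the Dynkin diagram. The symmetry $S_r$ and the Weyl vector alignment proposed earlier therefore hold only for SU(2) and SU(3).
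\newpage

\section{Introduction}
\label{intro}

This work expresses the low-energy solution of the pure $\CN=2$ gauge theory with an arbitrary simple gauge group through one convex minimization problem, see Eqs.~(\ref{gas}) and (\ref{main}).

The solution found by Seiberg and Witten for SU(2) \cite{SW} was extended to SU($N$) in \cite{KLYT,AF} and to all simple groups by Martinec and Warner \cite{MW}. Hollowood \cite{Hol} identified the cycles of the general curve. This description is implicit, and it is hard to extract the prepotential from it at strong coupling, especially for the exceptional groups.

Kuchiev \cite{Kuchiev} proposed a shortcut. He argued that the theory is invariant under all permutations of the $r$ simple charges. From this he deduced that the scalar field is parallel to the Weyl vector at the point where all monopoles are massless, and that the solution depends on the group only through its rank and dual Coxeter number. We will see that these statements fail in general, and we will find what replaces them.

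Much is known about the point with massless monopoles for SU($N$). Douglas and Shenker \cite{DS} found the scalar field there. D'Hoker and Phong \cite{DP} computed the cubic term of the dual prepotential. The off-diagonal threshold corrections were obtained from integrable hierarchies \cite{EGM,BM}, and D'Hoker, Dumitrescu, Gerchkovitz and Nardoni \cite{DDGN} derived the full threshold matrix from the curve. The closest earlier work is by Bonelli, Grassi and Tanzini \cite{BGT}, see also \cite{GGH}. From a conjectured duality for topological strings they obtained a matrix model for the magnetic frame of SU($N$), and tested its expansion against the known terms. For general groups the Toda equations of \cite{BGlT} give the weak-coupling expansion, but that work leaves strong coupling open.

The minimum principle proved below covers all simple groups at once and is not restricted to small masses. For SU($N$) its functional is the planar action of the model of \cite{BGT}, whose agreement with the curve is thus established to all orders. For general groups I am not aware of an earlier form of the principle, or of the resulting Eqs.~(\ref{signs}) and (\ref{expansion}). The variational problem of Nekrasov and Okounkov \cite{NO} is a different one, formulated in the electric frame. The idea of recovering a curve from Weyl invariants of a saddle point comes from the ADE matrix models \cite{Kostov} and from the work of Nekrasov and Pestun \cite{NP}.

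\section{Minimum principle}
\label{principle}

We first recall the curve and its periods, which are the only physical input. We then define the gas, state the result, and prove it.

\subsection{Basic properties}
\label{basic}

Let $\alpha_i$, $\av_i$ and $\omega_i$ be the simple roots, simple coroots and fundamental weights of the gauge group $G$. Long roots have $\alpha^2=2$. Let $\hv$ be the dual Coxeter number and $n=1,2,3$ the ratio of the squares of long and short roots. Put
\begin{equation}
H=n\hv,\qquad \eta=\frac{\pi}{H},\qquad n_i=\frac{n\,\alpha_i^2}{2},\qquad \ell_i=n_i\eta~.
\end{equation}
Note that $\ell_i\le\pi/2$, with equality only for SU(2). We write $i\sim j$ for linked nodes of the Dynkin diagram. For such nodes
\begin{equation}
\alpha_i\cdot\av_j=-\ell_i/\ell_{ij},\qquad \ell_{ij}=\min(\ell_i,\ell_j)~.
\label{cartan}
\end{equation}

A dyon has the central charge $g\cdot A_D+q\cdot A$, where $A$ and $A_D$ are the scalar and dual fields, $g$ is in the coroot lattice and $q$ is in the root lattice. The conjugate variables and the dual prepotential are
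\begin{equation}
a_i=\omega_i\cdot A,\qquad a_{D,i}=\av_i\cdot A_D=\frac{\partial\CF}{\partial a_i},\qquad
\CF_D=\CF-\sum_i a_i\,a_{D,i}~.
\end{equation}
Thus $a_{D,i}$ is the central charge of the $i$th simple monopole, and $a_i=-\partial\CF_D/\partial a_{D,i}$.

We use the curve of \cite{MW} in terms of invariants, as reviewed in \cite{KMST}. It involves a simply laced root system $\Gamma$ with a diagram automorphism $\sigma$ of order $n$. For $n=1$ this is the root system of $G$. For $B_r,C_r,F_4,G_2$ it is $A_{2r-1},D_{r+1},E_6,D_4$. The orbits of $\sigma$ on the nodes $\mu$ of $\Gamma$ correspond to the nodes $i$ of $G$, and orbit $i$ has $n_i$ elements. Denote the simple roots of $\Gamma$ by $\beta_\mu$.

Choose the basic Weyl invariants $P_s(\phi)$ of $\Gamma$ to be homogeneous, of degrees $d_s$, with $P_s(\sigma\phi)=\varepsilon_sP_s(\phi)$. Their degrees have the following properties \cite{KMST}.
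\begin{itemize}
\item For $n=1$ one has $d_s\le\hv$, with equality for exactly one invariant.
\item For $n>1$ the $r$ invariants with $\varepsilon_s=1$ have $d_s<H$. The others have $d_s\le\hv$, with equality exactly once for each value of $\varepsilon_s\neq1$.
\end{itemize}
The curve and its differential are
\begin{equation}
P_s(\phi)=u_s+\gamma_s^+e^{\hv\theta}+\gamma_s^-e^{-\hv\theta},\qquad \lambda=-\ii\,\phi\,d\theta~.
\label{curve}
\end{equation}
The moduli $u_s$ are present only when $\varepsilon_s=1$. The constant $\gamma_s^\pm$ is nonzero only for the invariant with $d_s=\hv$ and $\varepsilon_s=e^{\pm2\pi\ii/n}$. The product of the two nonzero constants is $\Lambda^{2\hv}$ times a number, which reflects the choice of scheme and of the vacuum angle.

Following \cite{Hol}, take the branch $\phi(\theta)$ whose real part lies in the main Weyl chamber of $\Gamma$. Its branch points come in pairs $\theta_\mu^\pm$, at which $\beta_\mu\cdot\phi=0$. For any $\mu$ in orbit $i$ the periods are
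\begin{equation}
\alpha_i\cdot A=\int_0^{2\ii\ell_i}\beta_\mu\cdot\lambda~,\qquad
a_{D,i}=\int_{\theta_\mu^+}^{\theta_\mu^-}\beta_\mu\cdot\lambda~.
\label{periods}
\end{equation}
The first path separates the two points of each pair. The paths of the second kind are chosen so that the monopoles are mutually local. We also use a standard property of the solution. Wherever no cycle is pinched, the periods are holomorphic in $u$, the $a_{D,i}$ are local coordinates, and the matrix $\tau_{ij}=\partial a_{D,i}/\partial a_j$ has a positive definite imaginary part.

\subsection{Gas of charges}
\label{kernel}

Define a symmetric $r\times r$ matrix whose nonzero elements are
\begin{equation}
L_{ii}(k)=k\coth k\ell_i~,\qquad L_{ij}(k)=-\frac{k}{2\sinh k\ell_{ij}}\quad(i\sim j)~.
\label{L}
\end{equation}
At $k=0$ it equals $(\hv/2\pi)\,\av_i\cdot\av_j$. For real $k\ne0$ the diagonal elements are larger and the others are smaller in modulus. Hence $L(k)$ is positive definite for all real $k$.

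Its inverse is
\begin{equation}
k\,L^{-1}(k)=\mathrm{diag}(2\sinh k\ell_i)\;C^{-1}(k)~,
\end{equation}
where $C_{ii}=2\cosh k\ell_i$ and $C_{ij}=-\sinh k\ell_j/\sinh k\ell_{ij}$ for $i\sim j$. This $C$ is the quantum Cartan matrix \cite{FR}. For simply laced groups $C=2\cosh k\eta-I$, where $I$ is the adjacency matrix of the diagram. The eigenvalues of $I$ are $2\cos(\pi e/\hv)$, where the exponents $e$ lie between $1$ and $\hv-1$ and include $1$. For the other groups $C$ is tridiagonal, and expanding the determinant gives
\begin{equation}
\det C=2\cosh\frac{\pi k}{2}\quad(B_r,C_r),\qquad
\det C=2\cosh\frac{\pi k}{3}-1\quad(F_4,G_2)~.
\end{equation}
In every case the poles of $C^{-1}$ are simple and lie at $k\in\ii\mathbb Z$, the nearest being $k=\pm\ii$. This has two consequences.

First, the real symmetric matrix $L(\ii\kappa)$ is positive definite for $0\le\kappa<1$ and degenerate at $\kappa=1$. Its elements with $i\sim j$ are negative. By the Perron-Frobenius theorem, $L(\ii)$ has a null vector that is unique up to scale and positive,
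\begin{equation}
2\,m_i\cot\ell_i=\sum_{j\sim i}\frac{m_j}{\sin\ell_{ij}}~,\qquad m_i>0~.
\label{m}
\end{equation}
We take $m_i\propto\Lambda$, the common factor being a choice of scheme. Since $\cot\ell<1/\ell<1/\sin\ell$, Eq.~(\ref{m}) implies
\begin{equation}
\big(L(0)\,m\big)_i>0~.
\label{L0m}
\end{equation}

Second, define integers $c_{ij}(p)$ by the expansion at large $k>0$,
\begin{equation}
k\,L^{-1}_{ij}(k)=\delta_{ij}+\sum_{p\ge1}c_{ij}(p)\,e^{-pk\eta}~,\qquad c_{ij}(0)=2\delta_{ij}~.
\label{c}
\end{equation}
The function $kL^{-1}\sinh\pi k$ is entire, even, and rational in $e^{k\eta}$. It is therefore a Laurent polynomial in $e^{k\eta}$, and comparison with (\ref{c}) gives
\begin{equation}
k\,L^{-1}\sinh\pi k=\frac12\sum_{p=0}^{2H-1}c(p)\cosh k(\pi-p\eta)~,\qquad c(2H-p)=c(p)~.
\end{equation}
Setting $k=0$ shows that $\sum_{p=0}^{2H-1}c(p)=0$. Such periodicity of the inverse quantum Cartan matrix is known in representation theory \cite{FO}.

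For $0\le\chi\le2\pi$ one has
\begin{equation*}
\frac{|\theta|}{2}-\ln\Big|2\sinh\frac{\theta+\ii\chi}{2}\Big|=\sum_{j\ge1}\frac{e^{-j|\theta|}\cos j\chi}{j}~,
\end{equation*}
and the Fourier transform of this function is $\pi\cosh k(\pi-\chi)/(k\sinh\pi k)-1/k^2$. Hence
\begin{equation}
K_{ij}(\theta)\equiv\int\frac{dk}{2\pi}\,e^{\ii k\theta}L^{-1}_{ij}(k)
=-\frac1{2\pi}\sum_{p=0}^{2H-1}c_{ij}(p)\,\ln\Big|2\sinh\frac{\theta+\ii p\eta}{2}\Big|~.
\label{K}
\end{equation}
This kernel decays as $e^{-|\theta|}$. It can be split as
\begin{equation}
K_{ij}(\theta)=-\frac{\delta_{ij}}{\pi}\ln|\theta|+R_{ij}(\theta)~,
\label{R}
\end{equation}
where $R_{ij}$ is even and holomorphic for $|\Im\theta|<\eta$. For simply laced groups, products like $e^{-2\pi K_{ij}}$ are familiar from the interaction of affine Toda solitons \cite{OTU}.

Now take $r$ positive measures $\nu_i$ on the real line with given total charges $\int d\nu_i=M_i>0$, and consider their minimal energy
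\begin{equation}
E(M)=\min_\nu\bigg\{\sum_i m_i\!\int\!\cosh\theta\,d\nu_i(\theta)
+\frac12\sum_{i,j}\iint\! K_{ij}(\theta-\theta')\,d\nu_i(\theta)\,d\nu_j(\theta')\bigg\}.
\label{gas}
\end{equation}
The main result is the following. {\em For every simple gauge group and all $M_i>0$ there is a nonsingular vacuum $u(M)$ of the curve (\ref{curve}), depending continuously on $M$, in which}
\begin{equation}
a_{D,i}=\ii M_i~,\qquad a_i=\frac{\partial E}{\partial M_i}~,\qquad\text{so that}\qquad \CF_D=-\ii\,E(M)~.
\label{main}
\end{equation}
The last equality holds up to an additive constant. The mass of the $i$th simple monopole is $\sqrt2\,M_i$. Since $\CF_D$ is holomorphic, Eq.~(\ref{main}) determines it in all other vacua by analytic continuation.

\subsection{From the gas to the curve}
\label{proof}

The proof of (\ref{main}) takes four steps. We describe the minimizer, determine its shape, build the curve from it, and compute the periods.

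\paragraph{First step: the minimizer.}
The kernel is bounded below and lower semicontinuous, and its Fourier transform is positive definite. The external field is confining. The standard argument of potential theory \cite[Ch.~I]{ST} then shows that the functional is strictly convex and has a unique minimizer. The minimizer has compact support. By uniqueness it is even in $\theta$ and weakly continuous in $M$. Its potentials satisfy, with some constants $x_i$,
\begin{equation}
V_i(\theta)\equiv m_i\cosh\theta+\sum_j(K_{ij}*\nu_j)(\theta)\ \ge\ x_i~,\qquad V_i=x_i\ \text{ on }\ \mathrm{supp}\,\nu_i~.
\label{EL}
\end{equation}
At first these conditions hold up to a set of zero capacity.

By (\ref{R}) they say that $\nu_i$ is the equilibrium measure of the logarithmic kernel in the real analytic field
\begin{equation}
Q_i=m_i\cosh\theta+\sum_jR_{ij}*\nu_j~.
\label{Q}
\end{equation}
We use a theorem of Deift, Kriecherbauer and McLaughlin \cite{DKM}. In a real analytic field that grows faster than the logarithm, the equilibrium measure lives on finitely many intervals, and its density is the square root of the positive part of a real analytic function. Thus the density $\nu_i(\theta)$ is H\"older continuous with exponent $1/2$. The same is then true locally for $V_i'$, and (\ref{EL}) holds everywhere.

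Convexity and (\ref{EL}) give $E(M')\ge E(M)+\sum_ix_i(M_i'-M_i)$. Using the minimizer with $\nu_i$ rescaled as a trial measure gives the opposite inequality up to second order. Therefore
\begin{equation}
x_i=\partial E/\partial M_i~.
\label{x}
\end{equation}

In position space the matrix (\ref{L}) acts as
\begin{equation}
(LZ)_i(\theta)=\frac{Z_i(\theta)}{\ell_i}+\mathrm{P}\!\!\int\! J_{\ell_i}(\theta-\theta')\big[Z_i(\theta)-Z_i(\theta')\big]d\theta'
-\sum_{j\sim i}(S_{\ell_{ij}}*Z_j)(\theta)~,
\label{Lpos}
\end{equation}
with the positive kernels
\begin{equation}
J_\ell(\theta)=\frac{\pi}{4\ell^2\sinh^2(\pi\theta/2\ell)}~,\qquad
S_\ell(\theta)=\frac{\pi}{8\ell^2\cosh^2(\pi\theta/2\ell)}~.
\end{equation}
The Fourier transform of $S_\ell$ is $k/(2\sinh k\ell)$. Both kernels decay at least as $e^{-2|\theta|}$. So $L$ is defined pointwise on functions that have a locally H\"older derivative and grow at most as $e^{|\theta|}$. By (\ref{m}) it annihilates $m\cosh\theta$. Consequently
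\begin{equation}
LV=\nu~.
\label{LV}
\end{equation}

\paragraph{Second step: the shape of the minimizer.}
The operator $L$ obeys a maximum principle. {\em Let $Z$ be in the class just described, with $\liminf Z_i\ge0$ at infinity. Suppose that $(LZ)_i(\theta)\ge0$ wherever $Z_i(\theta)<0$. Then $Z\ge0$.}

Indeed, otherwise $Z_i(\theta)/m_i$ has a negative minimum $-t$ at some $(i,\theta_0)$. The vector $Z+tm$ is nonnegative and vanishes at $(i,\theta_0)$. By (\ref{Lpos}), $L(Z+tm)$ is then nonpositive at this point. But there it equals $(LZ)_i+t\,(L(0)m)_i$, which is positive by (\ref{L0m}).

As is usual for obstacle problems \cite{Sil}, apply this to the second difference
\begin{equation*}
Z(\theta)=V(\theta+t)+V(\theta-t)-2V(\theta)~.
\end{equation*}
It is positive at infinity. On the support of $\nu_i$ one has $Z_i\ge0$ by (\ref{EL}). Off the support $(LZ)_i=\nu_i(\theta+t)+\nu_i(\theta-t)\ge0$. Hence $Z\ge0$, and every $V_i$ is convex.

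Since $V_i$ is also even, the set where $V_i=x_i$ is an interval $[-b_i,b_i]$ with $b_i>0$, and $V_i'\neq0$ outside it. Inside the interval Eqs.~(\ref{Lpos}) and (\ref{LV}) give
\begin{equation}
\nu_i''=-J_{\ell_i}*V_i''-\sum_{j\sim i}S_{\ell_{ij}}*V_j''<0~.
\end{equation}
So $\nu_i$ is strictly concave and positive in $(-b_i,b_i)$, and vanishes elsewhere. The maximum principle applied to $V-m\cosh\theta$ also gives $V_i\ge m_i\cosh\theta$, whence
\begin{equation}
x_i\ge m_i\cosh b_i~.
\label{bound}
\end{equation}

\paragraph{Third step: the curve.}
The function $f_i=S_{\ell_i}*V_i$ is even, real on the real axis, and holomorphic for $|\Im\theta|<\ell_i$. It is continuous up to the boundary of this strip because $V_i'$ is H\"older. It differs from $m_i\cosh\theta/(2\sin\ell_i)$ by a bounded function. For real $\theta$,
\begin{equation}
f_i(\theta\pm\ii\ell_i)=\tfrac12\big(L_{ii}V_i\pm\ii V_i'\big)(\theta)~,\qquad
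\int_{-\ell_i}^{\ell_i}f_i(\ii t)\,dt=V_i(0)=x_i~.
\label{f}
\end{equation}
These identities follow by Fourier transformation for the decaying part of $V_i$, and directly for $m_i\cosh\theta$.

We now stack copies of these strips. To each node $\mu$ of $\Gamma$ in orbit $i$ assign an integer $\xi_\mu$ modulo $2n_i$, subject to three rules.
\begin{enumerate}
\item $\xi_{\sigma\mu}\equiv\xi_\mu+2$.
\item For linked nodes whose orbits have equal size $n_i$, the values of $\xi$ differ by $n_i$.
\item For linked nodes whose orbits have different sizes, they differ by an odd number.
\end{enumerate}
This is a version of the height function of \cite{FO}. For $n=1$ it is a two-coloring of the diagram. For $n>1$ the nodes moved by $\sigma$ form $n$ chains, all attached to one end of the chain of fixed nodes. Assign $\xi$ along one moving chain by rule 2, carry it to the others by rule 1, and then assign the fixed nodes by rules 3 and 2.

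Call the lines $\Im\theta\in(\xi_\mu+2n_i\mathbb Z)\eta$ the lines of $\mu$. Linked nodes have no lines in common. Put
\begin{equation}
\psi_\mu(\theta)=f_i(\theta-\ii\xi_\mu\eta-\ii\ell_i)\qquad\text{for}\qquad 0<\Im\theta-\xi_\mu\eta<2\ell_i~,
\end{equation}
extend $\psi_\mu$ with period $2\ii\ell_i$, and define
\begin{equation}
\phi(\theta)=\sum_\mu\psi_\mu(\theta)\,\beta_\mu~.
\label{phi}
\end{equation}
Rule 1 gives $\phi(\theta+2\ii\eta)=\sigma\phi(\theta)$.

Consider a line of $\mu$ and an orbit $j\sim i$. If $n_j\le n_i$, then $\mu$ has one neighbor in orbit $j$, and the line runs along the middle of its strip. This neighbor contributes $f_j=S_{\ell_{ij}}*V_j$ to the sum $\sum_{\mu'\sim\mu}\psi_{\mu'}$. If $n_j>n_i$, there are $n$ neighbors. The line is displaced from the middles of their strips by $(1-n)\eta,(3-n)\eta,\dots,(n-1)\eta$. The sum of these shifts multiplies the Fourier transform by $\sinh nk\eta/\sinh k\eta$, so the contribution is again $S_{\ell_{ij}}*V_j$.

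Eqs.~(\ref{LV}) and (\ref{f}) now give the boundary values on the line, from below and from above,
\begin{equation}
\beta_\mu\cdot\phi=2\psi_\mu-\sum_{\mu'\sim\mu}\psi_{\mu'}=\nu_i(\Re\theta)\pm\ii V_i'(\Re\theta)~.
\label{jump}
\end{equation}
For $|\Re\theta|\le b_i$ one has $V_i'=0$, and $\psi_\mu$ is continuous across the line. For $|\Re\theta|>b_i$ one has $\nu_i=0$, and the jump of $\psi_\mu$ equals $-\beta_\mu\cdot\phi$. This jump is the Weyl reflection in $\beta_\mu$. Reflections that occur on the same line commute, since their nodes are not linked.

It follows that each $P_s(\phi(\theta))$ is continuous in the whole plane, and hence entire. It is multiplied by $\varepsilon_s$ under $\theta\to\theta+2\ii\eta$, and it grows at most as $e^{d_s|\Re\theta|}$. It is therefore a finite sum of terms $e^{j\hv\theta}$ with integer $j$, where
\begin{equation*}
e^{2\pi\ii j/n}=\varepsilon_s~,\qquad |j|\,\hv\le d_s~.
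\end{equation*}
With the degrees listed in Section \ref{basic}, the allowed terms are exactly those in (\ref{curve}).

It remains to check the constants. In the strip $0<\Im\theta<\eta$ one has $\phi\sim v_\pm e^{\pm\theta}$ as $\Re\theta\to\pm\infty$. The vectors $v_\pm$ are nonzero, linear in $m$, and independent of $M$. The only invariant that can be nonzero at $v_\pm$ is the one carrying $\gamma^\pm_s$, and $\gamma_s^\pm=P_s(v_\pm)$. This number is indeed nonzero, because the invariants have no common zero except the origin. So $\gamma^+\gamma^-$ is a fixed nonzero multiple of $\Lambda^{2\hv}$. Thus (\ref{phi}) solves (\ref{curve}) with moduli $u(M)$, which are continuous in $M$.

\paragraph{Fourth step: the periods.}
By (\ref{f}), $\Re\psi_\mu$ is continuous, and its Laplacian is concentrated on the lines of $\mu$ with density $V_i''\ge0$. It is therefore subharmonic. Between two consecutive lines of $\mu$ the function $\psi_\mu$ itself is holomorphic, so $\Re\beta_\mu\cdot\phi$ is superharmonic there. Its boundary values $\nu_i$ are nonnegative and not identically zero.

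For $G\ne$ SU(2) the width of this strip is less than $\pi$, and the function is $O(e^{|\Re\theta|})$. For SU(2) the function is bounded below, because $\Re\cosh\theta\ge0$ for $|\Im\theta|\le\pi/2$. In both cases the Phragm\'en-Lindel\"of principle gives
\begin{equation}
\Re\,\beta_\mu\cdot\phi>0\qquad\text{away from the lines of }\mu~.
\label{chamber}
\end{equation}
Hence (\ref{phi}) is the branch specified in Section \ref{basic}.

Suppose that a positive root of $\Gamma$ is orthogonal to $\phi(\theta)$. By (\ref{chamber}) it can contain only simple roots whose lines pass through $\theta$. These are not linked to each other, so the root is simple. Eq.~(\ref{jump}) then forces $\Re\theta=\pm b_i$. Thus the only branch points are the points $\pm b_i$ on the lines of $\mu$.

Near such a point $(\beta_\mu\cdot\phi)^2$ is holomorphic and changes sign along the line. Its zero has odd order, and concavity of $\nu_i$ shows that the order is one. Branch points of unlinked nodes may coincide, but they involve orthogonal roots and pinch no cycle. The vacuum is therefore nonsingular.

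For the magnetic periods take the segments from $b_i$ to $-b_i$ along the lines. Segments of linked nodes are disjoint, so the monopoles are mutually local. Eq.~(\ref{jump}) gives
\begin{equation}
a_{D,i}=\ii\int_{-b_i}^{b_i}\nu_i\,d\theta=\ii M_i~.
\end{equation}
The electric path runs along the imaginary axis and meets no cut. By (\ref{f}), each full period of $\psi_\mu$ contributes $x_i$. Along this path the neighbors in orbit $j$ together cover $\ell_i/\ell_{ij}$ of their periods. With (\ref{cartan}),
\begin{equation}
\alpha_i\cdot A=2x_i-\sum_{j\sim i}\frac{\ell_i}{\ell_{ij}}\,x_j=\alpha_i\cdot\sum_jx_j\,\av_j~.
\label{W}
\end{equation}
Hence $a_i=\omega_i\cdot A=x_i$. Together with (\ref{x}) this proves (\ref{main}).

\section{Manifestations of the minimum principle}

\subsection{Scalar field and $\tau$ matrix}

By (\ref{main}) the coupling matrices in the two frames are
\begin{equation}
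\tau_{ij}=\ii\,\frac{\partial M_i}{\partial a_j}~,\qquad
\tau_{D,ij}=-(\tau^{-1})_{ij}=\ii\,\frac{\partial^2E}{\partial M_i\,\partial M_j}~.
\end{equation}
Let us verify that for all $M_i>0$
\begin{equation}
a_i>m_i~,\qquad \alpha_i\cdot A>0~,\qquad \Im\tau_{ij}\le0\quad(i\ne j)~,\qquad \Im\tau_{D,ij}>0\quad(\text{all }i,j)~.
\label{signs}
\end{equation}
The first inequality follows from (\ref{bound}), and the second from (\ref{periods}) and (\ref{chamber}).

For the third, raise $a_j$ by a small $t>0$ and keep the other $a_i$ fixed. Mark the new solution by a tilde, and put $Z=\tilde V-V$. This difference vanishes at infinity. On the support of $\nu_i$ it satisfies $Z_i\ge0$, and off the support $(LZ)_i=\tilde\nu_i\ge0$. So $Z\ge0$. Moreover $Z_j\ge t$ on the support of $\nu_j$.

Take $i\ne j$. On the support of $\tilde\nu_i$ one has $\tilde V_i=a_i\le V_i$, so that $Z_i=0$ there. Eq.~(\ref{Lpos}) then gives $\tilde\nu_i-\nu_i=(LZ)_i\le0$ on this support, and hence $\tilde M_i\le M_i$. If $i\sim j$, the last term of (\ref{Lpos}) improves this to $\tilde M_i\le M_i-\mathrm{const}\cdot t$ with a positive constant.

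Thus $\Im\tau$ is positive definite, its off-diagonal elements are nonpositive, and they are negative on the links of a connected diagram. The inverse of such a matrix has strictly positive elements, which is the last inequality in (\ref{signs}). In physical terms, making any one monopole heavier increases every $a_i$.

\subsection{Large scalar field}

The vacua $u(M)$ extend to weak coupling, where the frame used above becomes the semiclassical one. To see this, let $M$ tend to infinity along a ray with all $M_i>0$, and put $w=\max_s|u_s|^{1/d_s}$. The curve gives $|\phi|=O(w+\Lambda e^{|\Re\theta|})$. Hence $a_i=O(w+\Lambda)$, and (\ref{bound}) gives $b_i\le\ln(1+w/\Lambda)+O(1)$. It follows that $w\to\infty$.

Consider the region where $\Lambda e^{|\Re\theta|}\ll w$. There the $\theta$-dependent terms in (\ref{curve}) are negligible, so $\phi(\theta)$ is within $o(w)$ of the Weyl orbit of the real vector $\phi(0)$. Both $\Re\phi(\theta)$ and $\phi(0)$ lie in the main chamber, and therefore $\Re\phi(\theta)=\phi(0)+o(w)$.

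By (\ref{periods}), $\alpha_i\cdot A=2\ell_i\,\beta_\mu\cdot\phi(0)+o(w)$. By (\ref{jump}), $\nu_i=\alpha_i\cdot A/2\ell_i+o(w)$ on an interval of length $(2-o(1))\ln(w/\Lambda)$. The rest of the support does not contribute to the leading logarithm. Since $|A|$ is of order $w$, we obtain
\begin{equation}
A_D\approx\frac{\ii}{2\pi}\,\hv A\,\ln\frac{A^2}{\Lambda^2}~,
\label{weak}
\end{equation}
which is the one-loop result.

\subsection{Massless monopoles}

At $M=0$ all simple monopoles are massless. Near this point
\begin{equation}
\begin{split}
E(M)={}&\sum_im_iM_i-\frac1{4\pi}\sum_iM_i^2\Big(\ln\frac{M_i}{2\pi m_i}-\frac32\Big)-\frac1{4\pi}\sum_{i,j}T_{ij}M_iM_j\\
&-\frac1{32\pi^2}\sum_{i,j}Y_{ij}\,\frac{M_i^2M_j}{m_i}+O(M^4)~,
\end{split}
\label{expansion}
\end{equation}
where
\begin{equation}
T_{ij}=\sum_{p=1}^{2H-1}c_{ij}(p)\ln\Big(2\sin\frac{\pi p}{2H}\Big)~,\qquad
Y_{ij}=\sum_{p=1}^{2H-1}\frac{c_{ij}(p)}{\sin^2(\pi p/2H)}~.
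\label{TY}
\end{equation}
The remainder in (\ref{expansion}) is a convergent power series in the $M_i$.

Let us first prove convergence. On the interval $[-b_i,b_i]$ the conditions (\ref{EL}) are solved by the usual inversion formulas,
\begin{equation}
\begin{split}
\nu_i(\theta)&=\frac{\sqrt{b_i^2-\theta^2}}{\pi}\int_{-b_i}^{b_i}\frac{Q_i'(\theta)-Q_i'(\theta')}{\theta-\theta'}\,\frac{d\theta'}{\sqrt{b_i^2-\theta'^2}}~,\\
M_i&=\int_{-b_i}^{b_i}\frac{\theta\,Q_i'(\theta)\,d\theta}{\sqrt{b_i^2-\theta^2}}~.
\end{split}
\label{onecut}
\end{equation}
Since $R_{ij}''$ is bounded on the real line, $Q_i''\ge m_i/2$ for small $M$. The second formula then gives $b_i^2=O(M_i)$.

Regard each $Q_i$ as an element of the Banach space of even, bounded holomorphic functions on the disc $|\theta|<\eta/2$. Insert (\ref{onecut}) into (\ref{Q}), and rescale the integration variables to $[-1,1]$. The term $R_{ij}*\nu_j$ becomes an analytic function of $Q_j$ and $b_j^2$ for $|b_j|<\eta/4$, and it vanishes at $b_j=0$. By the analytic implicit function theorem, the $Q_i$ are convergent series in $b_1^2,\dots,b_r^2$.

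The second formula in (\ref{onecut}) now reads $M_i=b_i^2\,(\pi m_i/2+O(b^2))$. Hence $b_i^2/M_i$ is analytic and nonzero at $M=0$. Finally,
\begin{equation}
a_i=Q_i(0)-\frac1\pi\int\ln|\theta|\,d\nu_i=-\frac{M_i}{2\pi}\ln\frac{M_i}{m_i}+\text{a convergent series in }M~,
\label{alog}
\end{equation}
and integration gives the stated form of $E$. Iterating (\ref{Q}) and (\ref{onecut}) produces the coefficients to any order.

The first coefficients are simpler to get from (\ref{gas}). To leading order $\nu_i=m_i\sqrt{b_i^2-\theta^2}$ with $b_i^2=2M_i/\pi m_i$. Since the functional is stationary, corrections to this density affect $E$ only at order $M^4$. The averages over the semicircle are
\begin{equation*}
\langle\theta^2\rangle=\frac{b_i^2}{4}~,\qquad\langle\theta^4\rangle=\frac{b_i^4}{8}~,\qquad
\langle\ln|\theta-\theta'|\rangle=\ln\frac{b_i}{2}-\frac14~.
\end{equation*}
The terms $1+\theta^2/2$ of $\cosh\theta$, together with the logarithm in (\ref{R}), give the first two sums in (\ref{expansion}). The remaining contributions are
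\begin{equation}
\frac12\sum_{i,j}R_{ij}(0)M_iM_j+\sum_i\frac{M_i^3}{48\pi^2m_i}+\frac1{4\pi}\sum_{i,j}R_{ij}''(0)\,\frac{M_i^2M_j}{m_i}~.
\end{equation}
From (\ref{K}) one finds
\begin{equation}
R_{ij}(0)=-\frac{T_{ij}}{2\pi}~,\qquad R_{ij}''(0)=-\frac{\delta_{ij}}{12\pi}-\frac{Y_{ij}}{8\pi}~.
\end{equation}
The term with $\delta_{ij}$ cancels the middle sum, and (\ref{expansion}) follows.

In particular, the scalar field at $M=0$ and the magnetic couplings near this point are
\begin{equation}
A=\sum_im_i\,\av_i~,\qquad
\tau_{D,ij}=-\frac{\ii}{2\pi}\Big(\delta_{ij}\ln\frac{M_i}{2\pi m_i}+T_{ij}\Big)+O(M)~.
\label{point}
\end{equation}
The $m_i$ are proportional to the classical masses of the affine Toda theory \cite{BCDS} associated with the curve. This leading term is what one expects from the sine law of \cite{DS}. A Perron-Frobenius form of that law also appears in the Higgs models of \cite{Kneipp}.

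\subsection{Permutations and the Weyl vector}

Ref.~\cite{Kuchiev} uses the components $A_i=\av_i\cdot A$. It asserts that any permutation of the $A_i$ is accompanied by the same permutation of the $a_{D,i}$. The correct statement is that {\em a permutation has this property if and only if it is an automorphism of the Dynkin diagram.}

An automorphism preserves $L$ and $m$, and so has the property by (\ref{main}). Conversely, $A_j=\sum_i(\av_j\cdot\av_i)\,a_i$. By (\ref{alog}) the coefficient of $M_i\ln M_i$ in $A_j$ is $-\av_j\cdot\av_i/2\pi$. A permutation with the stated property must preserve these coefficients, and hence the diagram.

The automorphism group equals $S_r$ only for SU(2) and SU(3). The argument of \cite{Kuchiev} starts from the leading logarithm (\ref{weak}). To that accuracy, however, the relation between $A$ and $A_D$ commutes with every invertible linear map, so it cannot establish an exact symmetry.

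Next, {\em at the point with massless monopoles, $A$ is parallel to the Weyl vector $\rho=\sum_i\omega_i$ only for SU(2) and SU(3).} Alignment means that all $A_i$ are equal. If node $i$ is not linked to a shorter root, Eqs.~(\ref{m}) and (\ref{W}) give, at $M=0$,
\begin{equation}
\alpha_i\cdot A=4m_i\sin^2(\ell_i/2)~.
\label{Wmass}
\end{equation}
For a simply laced group alignment thus requires equal $m_i$. By (\ref{m}) all nodes then have the same number of neighbors, which leaves $A_1$ and $A_2$.

The diagrams $B_r$ with $r\ge4$, $C_r$ with $r\ge3$, and $F_4$ each have an end node 1 and an adjacent node 2 of equal length that both obey (\ref{Wmass}). For these nodes $A_2/A_1=m_2/m_1=2\cos\ell_1>1$. In the three remaining cases Eqs.~(\ref{m}) and (\ref{W}) give the following, with long roots listed first.
\begin{center}
\begin{tabular}{c|c|c}
$G$ & $m$, up to a factor & $A_1/A_2$\\ \hline
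$B_2$ & $(\sqrt3,\ 1)$ & $1+\sqrt3$\\
$B_3$ & $(\sin\frac\pi5,\ \sin\frac{2\pi}5,\ \frac12)$ & $\approx0.71$\\
$G_2$ & $(2\cos\frac\pi{12},\ 1)$ & $\approx4.2$
\end{tabular}
\end{center}
None of these ratios equals one. The first formula in (\ref{point}) therefore replaces the relation $A=c\Lambda\rho$ of \cite{Kuchiev}.

\section{Explicit form of general solution}

The solution depends on the whole Cartan matrix. For example, SU($r+1$) and Sp($2r$) have the same rank and dual Coxeter number. Yet (\ref{m}) gives $m_j\propto\sin(\pi j/\hv)$ for the first and $m_j\propto\sin(\pi j/2\hv)$ for the second. The dependence is nevertheless elementary, as we now show.

For a simply laced group $kL^{-1}=(1-y^2)(1-yI+y^2)^{-1}$ with $y=e^{-k\eta}$. The matrices $c(p)$ are therefore Chebyshev polynomials of the adjacency matrix,
\begin{equation}
c(0)=2~,\qquad c(1)=I~,\qquad c(p+1)=I\,c(p)-c(p-1)~.
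\label{cheb}
\end{equation}
The vector $m$ is the Perron-Frobenius eigenvector of $I$. These data determine (\ref{gas}) and (\ref{expansion}) for all ADE groups, including $E_8$.

For SU($N$) the recursion gives
\begin{equation}
K_{jl}(\theta)=\frac1\pi\ln\left|\frac{\sinh\frac12\big(\theta+\ii\pi(j+l)/N\big)}{\sinh\frac12\big(\theta+\ii\pi(j-l)/N\big)}\right|~,
\end{equation}
and $e^{-2\pi K_{jl}}$ is the pair weight in the matrix model of \cite{BGT}. Eq.~(\ref{TY}) becomes
\begin{equation}
T_{jj}=-2\ln\Big(2\sin\frac{\pi j}{N}\Big)~,\qquad
T_{jl}=\ln\frac{\sin^2\big(\pi(j-l)/2N\big)}{\sin^2\big(\pi(j+l)/2N\big)}\quad(j\ne l)~.
\end{equation}
In the scheme of \cite{DDGN} one has $m_j=(2N\Lambda/\pi)\sin(\pi j/N)$. Eq.~(\ref{point}) then reproduces Eqs.~(1.7) and (1.10) of that work, including the diagonal scale $16N\Lambda\sin^3(\pi j/N)$. This is an independent check of the normalizations.

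The other groups reduce to (\ref{cheb}) as well. In the diagram of $G$, replace each link between two long nodes by a chain of $n-1$ new nodes. Then attach further chains of $n-1$ nodes, each by one end, until every long node carries two chains. Regard all links as simple. This gives
\begin{equation}
B_r\to D_{2r}~,\qquad C_r\to D_{r+2}~,\qquad F_4\to E_7~,\qquad G_2\to E_6~,
\label{unfold}
\end{equation}
and in each case the new diagram has Coxeter number $H$.

Eliminate the added nodes from the matrix $L$ of the new diagram. The inverse of $2\cosh k\eta-I$ on a chain has the corner elements $\sinh(n-1)k\eta/\sinh nk\eta$ and $\sinh k\eta/\sinh nk\eta$. Each chain therefore adds $\frac k2(\coth nk\eta-\coth k\eta)$ to the diagonal element of any node that carries it. A chain joining two nodes also couples them by $-k/(2\sinh nk\eta)$. The result is exactly the matrix (\ref{L}) of $G$.

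Hence $L^{-1}$, $c(p)$ and $m$ for $G$ are the restrictions of the simply laced ones to the original nodes. {\em The dual prepotential of $G$ equals that of the simply laced group in (\ref{unfold}), with the monopoles of the added nodes kept massless.} This extends the familiar folding of the Toda masses \cite{BCDS} to the whole prepotential.

Take $G_2$ as an example, with short node $\mathrm s$, long node $\mathrm l$, and $H=12$. For $1\le p\le12$ the nonzero coefficients are as follows.
\begin{center}
\begin{tabular}{c|ccccccccc}
$p$ & 1 & 2 & 4 & 5 & 7 & 8 & 10 & 11 & 12\\ \hline
$c_{\rm ss}$ & & $-1$ & $1$ & & & $-1$ & $1$ & & $-2$\\
$c_{\rm ll}$ & & $1$ & $1$ & & & $-1$ & $-1$ & & $-2$\\
$c_{\rm sl}$ & $1$ & & & $1$ & $-1$ & & & $-1$ &
\end{tabular}
\end{center}
The expansion (\ref{expansion}) is then specified by $m_{\rm l}=2m_{\rm s}\cos(\pi/12)$ and
\begin{equation}
\begin{aligned}
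T_{\rm ss}&=2\ln\frac{2+\sqrt3}{2\sqrt3}~,&
T_{\rm ll}&=2\ln\frac{2-\sqrt3}{2\sqrt3}~,&
T_{\rm sl}&=4\ln(\sqrt3-\sqrt2)~,\\
Y_{\rm ss}&=\frac{10}{3}-16\sqrt3~,&
Y_{\rm ll}&=\frac{10}{3}+16\sqrt3~,&
Y_{\rm sl}&=48\sqrt6~.
\end{aligned}
\end{equation}

\section{Summary}

For every simple gauge group, the dual prepotential defined by the Martinec-Warner curve is the minimal energy (\ref{gas}) of a gas with the kernel (\ref{K}). The identity (\ref{main}) holds for all positive monopole masses. The curve itself is taken as given, and vacua outside this real family are reached by analytic continuation.

The identity implies the inequalities (\ref{signs}) and the convergent expansion (\ref{expansion}). It locates the point with massless monopoles and gives the threshold corrections there, Eq.~(\ref{point}). It also expresses the prepotentials of $B_r$, $C_r$, $F_4$ and $G_2$ through simply laced ones. The permutation symmetry of the theory is the automorphism group of the Dynkin diagram, and the role proposed for the Weyl vector is played by the vector $\sum_im_i\av_i$.

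\end{document}
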